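\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4}
\begin{document}
\title{Instability and relaxation of long-wavelength nonlinear normal modes in purely nonlinear Fermi-Pasta-Ulam-Tsingou chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stability of the nonlinear normal modes of the purely nonlinear FPUT chain with fixed boundaries is studied analytically. The fundamental mode of the quartic chain is shown to be exponentially unstable if and only if there are at least three particles. Every mode containing a sufficiently long monotone stretch is also unstable, whatever the length of the chain, and its largest Floquet multiplier tends to $(1+\sqrt2)^2$ as the stretch grows. For modes with $o(N)$ nodes the limiting distribution of all $N$ Floquet exponents is found: half are positive, and the product of the unstable multipliers is $2^{N+o(N)}$. The long-wavelength results are proved for every power law potential of degree $p>2$. A logarithmic law for the mode lifetime follows, with an explicit limiting relaxation constant.
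\end{abstract}
\maketitle

\section{Introduction}
A chain whose springs obey a pure power law has no linear spectrum, yet it supports exact periodic motions in which all particles follow the same function of time. These are the similar \textit{nonlinear normal modes} (NNMs) of Rosenberg \cite{rosenberg}. Fuller and Sen \cite{fuller} constructed such modes in the purely quartic $\beta$-Fermi-Pasta-Ulam-Tsingou (FPUT) chain by iterating a recursion for the amplitudes. For the fundamental mode of a 40 particle chain, their simulations showed a lifetime that is logarithmic in the perturbation strength, with a relaxation constant $\lambda$ obtained from a fit. This leaves open which modes are unstable and what determines $\lambda$.

Most analytic stability results for FPUT chains concern the few modes with a short spatial period imposed by symmetry \cite{poggi,ryabov,sonone}. There are also rigorous results for breathers, some of which are spectrally stable \cite{yoshimura,arioli}. For homogeneous potentials, Yoshida \cite{yoshida} solved the variational equation exactly. The stability of an NNM then depends only on the eigenvalues of a constant matrix, a reduction applied to breathers in \cite{chechin,bezuglova}. For a long-wavelength mode this matrix is not known in closed form. Moreover, stable and unstable intervals alternate on the scale of the eigenvalue spacing, so the density of eigenvalues does not settle the question. We know of no earlier proof of instability for these modes in long chains.

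Here we locate the eigenvalues precisely enough to obtain four results. First, the fundamental mode of the quartic chain is exponentially unstable exactly when $N\ge3$ (Sec.~\ref{sec:fund}). Second, one long monotone stretch in the profile of any mode brings its growth rate close to the largest value the potential allows, Eq.~(\ref{top}). Third, the whole Floquet spectrum of a mode with $o(N)$ nodes has an explicit limit, Eqs.~(\ref{law}) and (\ref{moments}). Fourth, the logarithmic lifetime law holds for all these modes, Eq.~(\ref{life}).

After the masses and spring constants are scaled to one, the equations of motion of the uniform chain are
\begin{equation}
\ddot x_i=g(x_{i+1}-x_i)-g(x_i-x_{i-1}),\qquad g(u)=|u|^{p-2}u,\qquad 1\le i\le N,
\label{eom}
\end{equation}
with $x_0=x_{N+1}=0$ and real $p>2$. The purely nonlinear $\beta$-FPUT chain is the case $p=4$.

\section{Modes of the N-Body System and Their Perturbations}
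We insert $x_i=A_iq(t)$ into Eq.~(\ref{eom}). Multiplying by $A_i$ and summing shows that the separation constant is positive, and we scale it to one. This gives $\ddot q+g(q)=0$ and
\begin{equation}
A_i=g(u_i)-g(u_{i+1}),\qquad u_i=A_i-A_{i-1},\qquad A_0=A_{N+1}=0 .
\label{amp}
\end{equation}
We call $u_i$ the strain of bond $i$ and write $T$ for the period of $q$. For $p=4$ we have $q=\sqrt2\,\mu\,\mathrm{sn}(\mu t\,|-1)$ and $T=4K(-1)/\mu$, and Eq.~(\ref{amp}) is a rescaling of the recursion in \cite{fuller}. If an interior $A_i$ vanishes, then $A_{i+1}=-A_{i-1}\neq0$. The number of \textit{nodes} $J$ is the number of sign changes in $A_1,\dots,A_N$.

Modes exist for every $N$ and every $0\le J\le N-1$. To see this, iterate Eq.~(\ref{amp}) from $A_0=0$, $A_1=\alpha>0$, and count the sign changes in $A_1,\dots,A_{N+1}$. As $\alpha\to\infty$ we have $A_i/\alpha\to i$, so the count is $0$. As $\alpha\to0$ we have $A_{i+1}\sim-g^{-1}(A_i)$, so it is $N$. The count can change only where $A_{N+1}=0$. Near such a point it takes only the values $J$ and $J+1$, where $J$ is the number of nodes of that mode. Hence every $J$ occurs.

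The \textit{fundamental mode}, $J=0$, is unique up to sign, by the usual comparison argument for sublinear problems (cf.\ \cite{brezis}). Let $A$ and $B$ be positive solutions, and let $s=\max_iA_i/B_i$ be attained at $i$. Then $A_i-A_{i\pm1}\ge s(B_i-B_{i\pm1})$, and Eq.~(\ref{amp}) gives $sB_i\ge s^{p-1}B_i$. Thus $s\le1$, and exchanging $A$ and $B$ gives $A=B$. In particular $A_i=A_{N+1-i}$.

Linearizing Eq.~(\ref{eom}) about any mode gives $\ddot\xi+(p-1)|q|^{p-2}L\xi=0$, where
\begin{equation}
(L\xi)_i=w_i(\xi_i-\xi_{i-1})-w_{i+1}(\xi_{i+1}-\xi_i),\qquad w_i=|u_i|^{p-2},\qquad \xi_0=\xi_{N+1}=0 .
\label{L}
\end{equation}
The matrix $L$ is symmetric and positive semidefinite, and $LA=A$. Each eigenvalue $\nu$ of $L$ contributes one Hill equation, $\ddot\eta+(p-1)\nu|q|^{p-2}\eta=0$. Yoshida \cite{yoshida} showed that its monodromy matrix over the time $T/2$ has trace
\begin{equation}
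\frac{2\cos\theta(\nu)}{\sin(\pi/p)},\qquad \theta(\nu)=\frac{\pi}{2p}\sqrt{(p-2)^2+8p(p-1)\nu}.
\label{yos}
\end{equation}
We recall the derivation. By scaling we may take $q(0)=0$ and $q(T/4)=1$. In the variable $q^p$ the Hill equation is hypergeometric, with parameters $a$, $b$, $1-1/p$, where $a+b=1/2-1/p$ and $a-b=\theta/\pi$. Let $\eta_1,\eta_2$ be the solutions with initial data $(1,0)$ and $(0,1)$. Gauss's connection formula gives
\[
\eta_1(T/4)=\frac{\sqrt\pi\,\Gamma(1-1/p)}{\Gamma(\frac12+a)\Gamma(\frac12+b)},\qquad
\dot\eta_2(T/4)=\frac{\sqrt\pi\,\Gamma(1/p)}{\Gamma(\frac12-a)\Gamma(\frac12-b)} .
\]
Since $|q|$ is even, the trace equals $4\eta_1(T/4)\dot\eta_2(T/4)-2$. The reflection formula for $\Gamma$ turns this into Eq.~(\ref{yos}).

The Floquet exponents are therefore $\pm\lambda_1,\dots,\pm\lambda_N$, with
\begin{equation}
\lambda_jT=\Phi\big(\theta(\nu_j)\big),\qquad \Phi(\theta)=2\,\mathrm{arccosh}\max\left\{1,\frac{|\cos\theta|}{\sin(\pi/p)}\right\}.
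\label{Phi}
\end{equation}
We write $\lambda=\max_j\lambda_j$ and call the mode unstable when $\lambda>0$. Every mode satisfies $\lambda T\le\Phi(0)=2\ln\cot(\pi/2p)$. For $p=4$, a mode is unstable exactly when $L$ has an eigenvalue in
\begin{equation}
(\tfrac13,1)\cup(2,\tfrac{10}3)\cup(5,7)\cup\cdots .
\label{gaps}
\end{equation}

\section{The Fundamental Mode of the Quartic Chain}
\label{sec:fund}
In this section $p=4$. For $N=1$ and $N=2$ the matrix $L$ of the fundamental mode is the identity, so $\lambda=0$. We now show that \textit{the fundamental mode is unstable for every $N\ge3$}.

Let $n=\lceil N/2\rceil\ge2$. Equation (\ref{amp}) and the symmetry of $A$ give $u_1>\dots>u_n>0$, with $u_{n+1}=0$ for even $N$ and $u_{n+1}=-u_n$ for odd $N$. On symmetric vectors, $L$ acts as an irreducible $n\times n$ tridiagonal matrix. It is self-adjoint for the weights $e_i=1$, except that $e_n=1/2$ for odd $N$. Its lowest eigenvector is $A$. By Sturm's oscillation theorem its second eigenvector $\psi$, with eigenvalue $\nu_*$, changes sign exactly once. Taking $\psi_1>0$, the partial sums $S_j=\sum_{i\le j}e_iA_i\psi_i$ are positive for $j<n$, and $S_n=0$ by orthogonality.

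We bound $\nu_*$ by applying $L$ to the vector with entries $A_i^3$, in the manner of Chen's spectral gap bounds for birth and death chains \cite{chen}. Substituting $A_{i-1}=A_i-u_i$ and $A_{i+1}=A_i+u_{i+1}$, and using $A_i=u_i^3-u_{i+1}^3$, we find $(LA^3)_i=A_iH_i$ with
\[
H_i=3A_i^2-3(u_i^4+u_{i+1}^4)+P(u_i,u_{i+1}),\qquad P(u,v)=\frac{u^5-v^5}{u^3-v^3}.
\]
Pairing with $\psi$ and summing by parts gives
\[
\nu_*\sum_{i=2}^nS_{i-1}(A_i^2-A_{i-1}^2)=\sum_{i=2}^nS_{i-1}(H_i-H_{i-1}).
\]
Thus $\nu_*$ is a mean, with positive weights, of the ratios $R_i=(H_i-H_{i-1})/(A_i^2-A_{i-1}^2)$. Writing $(a,b,c)=(u_{i-1},u_i,u_{i+1})$, Eq.~(\ref{amp}) gives $A_i^2-A_{i-1}^2=b(a^3-c^3)$ and
\begin{equation}
R_i=3+\frac{3(a^4-c^4)-[P(a,b)-P(c,b)]}{b(a^3-c^3)},\qquad a^3+c^3=2b^3-b .
\label{R}
\end{equation}
By Eq.~(\ref{gaps}), instability follows if $5<R_i<7$ for $2\le i\le n$.

Suppose first that $c\ge0$. This covers every ratio except $R_n$ for odd $N$. Since $b^3\ge A_i>b$, we have $b>1$. The mean of the concave function $y^{1/3}$ over $[c^3,a^3]$ is at most its midpoint value, so
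\[
\frac{3(a^4-c^4)}{4(a^3-c^3)}\le\left(\frac{a^3+c^3}2\right)^{1/3}<b .
\]
On the other hand, $a^4-c^4\ge a(a^3-c^3)>b(a^3-c^3)$. Finally, $P(u,b)=\frac53\int_0^1[tu^3+(1-t)b^3]^{2/3}dt$, so for $u\ge0$
\[
0<\frac{\partial P(u,b)}{\partial(u^3)}\le\frac{10}{9b}\int_0^1t(1-t)^{-1/3}dt=\frac1b .
\]
Inserting these three estimates in Eq.~(\ref{R}) gives $5<6-b^{-2}<R_i<7$. This settles all even $N\ge4$.

For odd $N$ the last ratio has $b=u_n$ and $c=-b$. With $s=a/b$ it becomes
\begin{equation}
R_n=3+\frac{3(s^4-1)}{s^3+1}-\frac1{b^2(s+s^{-1}+s^{-3})},\qquad s^3=3-b^{-2}.
\label{Rn}
\end{equation}
The middle term increases with $s$, and $s<3^{1/3}<1.443$, so $R_n<5.5$. Now let $N\ge7$. From $2b^3=A_n=u_1+\dots+u_n>4b$ we get $b^2>2$ and $s>1.357$. It follows that
\[
(u_{n-2}/b)^3=s^3+2-(1+s)b^{-2}>3.278>1.485^3 .
\]
Using the same sum again gives $2b^2>1+1.357+2(1.485)$, so $b^2>2.66$ and $s>1.379$. Equation (\ref{Rn}) now yields $R_n>3+2.166-0.155>5$.

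For $N=3$ and $N=5$ we use antisymmetric perturbations. We iterate Eq.~(\ref{amp}) outward from the center, starting with $u_n=b$ and $A_n=2b^3$. A sign change of $A_0$ as a function of $b$ brackets the fundamental mode, by uniqueness.

For $N=3$, $A_0$ is negative at $b=1.06$ and positive at $b=1.08$. In this interval $1.35<u_1<1.40$, so the antisymmetric eigenvalue $u_1^2+u_2^2$ lies in $(2.9,3.2)$.

For $N=5$, $A_0$ is negative at $b=1.38$ and positive at $b=1.39$. In this interval $1.86<u_2<1.89$ and $2.04<u_1<2.07$. Applied to $\xi=(1,1.4,0,-1.4,-1)$, $L$ multiplies the first two entries by $w_1-\frac25w_2$ and $w_3+\frac27w_2$. Both factors lie in $(2.7,3)$. By the Perron--Frobenius bounds, so does the lowest antisymmetric eigenvalue.

In both cases there is an eigenvalue in $(2,10/3)$, which completes the proof.

\section{Long-Wavelength Modes}
We return to general $p>2$ and to arbitrary modes. We cut the profile at its crests and troughs, compute the eigenvalue spacing in each piece, and show that this spacing spreads the phases $\theta(\nu)$ uniformly modulo $\pi$. Eigenvalue spacings and turning points for three-term recursions have been treated in other settings \cite{last,geronimo}. Our coefficients are known only implicitly, so we give a direct argument.

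A \textit{run} is a maximal set of consecutive bonds $l\le i\le r$ on which $u_i$ has one strict sign. Its \textit{block} consists of the $M=r-l$ particles $l\le i<r$, and $L_B$ denotes the corresponding principal submatrix of $L$. Two runs touch the walls. Every other run contains a node, since Eq.~(\ref{amp}) shows that $A_{l-1}$ and $A_r$ have opposite signs. No two consecutive strains vanish. Hence there are at most $J+2$ runs, and at most $2(J+2)$ particles lie outside the blocks.

Consider any sequence of runs with $M\to\infty$, taken from any modes of any chains. By symmetry we may assume that $u_i>0$ on the run, and that $l=1$ if it touches a wall. We set $\kappa=1$ for a wall run and $\kappa=2$ otherwise, and treat the two cases as separate sequences.

We first find the limiting shape of the run. Extend $A$ by odd reflection at the walls. Then $y_i=g(u_i)$ satisfies $2y_i-y_{i-1}-y_{i+1}=u_i$ for all integers $i$, so $y$ is concave on the run. Let it be largest at bond $c$. For a wall run $c=1$, because $y_0=y_1$. Put
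\[
h=w_c^{-1/2},\qquad s_i=h(i-c),\qquad Y_i=y_i/y_c,\qquad W_i=h^2w_i .
\]
On the run, $2y_i-y_{i-1}-y_{i+1}=y_i/w_i\ge h^2y_i$. Multiplying by $\sin[\pi(i-l)/M]$ and summing gives $h\le\pi/M$, so $h\to0$. Furthermore,
\[
Y_{i+1}-2Y_i+Y_{i-1}=-h^2g^{-1}(Y_i),\qquad Y_c=1,\qquad 0\le1-Y_{c\pm1}\le h^2 .
\]
By Gronwall's inequality and the Arzel\`a--Ascoli theorem, $Y_i$ and its difference quotients converge along subsequences, locally uniformly in $s$, to a solution of $Y''=-g^{-1}(Y)$ with $Y(0)=1$ and $Y'(0)=0$. This solution obeys
\begin{equation}
Y'^2=\frac{2(p-1)}p\left(1-|Y|^{p/(p-1)}\right).
\label{first}
\end{equation}
It is unique, since $Y'\ne0$ wherever $Y=0$, so the whole sequence converges. The function $Y$ is even and decreases to a first simple zero at some $s=\ell$. Therefore $s_r\to\ell$ and $hM\to\kappa\ell$. With $W(s)=Y(s)^{(p-2)/(p-1)}$, we have $W_i-W(s_i)\to0$ and $(W_{i+1}-W_i)/h-W'(s_i)\to0$ uniformly on compact subsets of $[0,\ell)$. Note that $W'<0$ on $(0,\ell)$.

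For $0<\Omega<2$, define the turning point $s_*$ by $4W(s_*)=\Omega^2$, and the travel time
\begin{equation}
I(\Omega)=\int_0^{s_*}\frac{2\,ds}{\sqrt{4W(s)-\Omega^2}} .
\label{I}
\end{equation}
Exchanging the order of integration gives $\int_0^2I\,d\Omega=\pi\ell$. Let $v=\sqrt W$ and $\gamma=p/(p-2)$. Equation (\ref{first}) gives $ds=-C_pv^\gamma(1-v^{2\gamma})^{-1/2}dv$ with a constant $C_p>0$. Substituting $v^2=\sin^2\varphi+\frac14\Omega^2\cos^2\varphi$, we obtain
\begin{equation}
I(\Omega)=C_p\int_0^{\pi/2}\left(\frac{v^{-2}-1}{v^{-2\gamma}-1}\right)^{1/2}d\varphi .
\label{mono}
\end{equation}
Since $\gamma>1$, the integrand is bounded and strictly increasing in $v$. Hence $I$ is positive, bounded, continuous and \textit{strictly increasing} in $\Omega$.

We now study the eigenvalues $\nu=\omega^2=\Omega^2/h^2$ of $L_B$ in a fixed window $\epsilon\le\Omega\le2-\epsilon$. On the right half of the block, the eigenvalue equation reads
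\begin{equation}
F_{i+1}=F_i-\Omega^2\xi_i\quad(c\le i<r),\qquad F_i=W_i(\xi_i-\xi_{i-1}),\qquad\xi_r=0 .
\label{rec}
\end{equation}
For every $\Omega$ this determines $\xi_{c-1},\dots,\xi_r$ up to a factor, which we fix by $h\sum_{i=c}^{r-1}\xi_i^2=1$.

The solution is very small near the end of the run. Recall that $W_i$ is nonincreasing for $c\le i\le r$. If $W_i\le\Omega^2/5$ and $|\xi_{i+1}|\le|\xi_i|$, Eq.~(\ref{rec}) gives
\[
W_i|\xi_{i-1}|\ge(\Omega^2-3W_i)|\xi_i|\ge2W_i|\xi_i| .
\]
By induction from $\xi_r=0$, there are $\ell_1<\ell$ and $\delta>0$, depending only on $\epsilon$ and $p$, such that for small $h$
\begin{equation}
|\xi_i|\le e^{-\delta/h}\qquad\text{whenever } s_i\ge\ell_1 .
\label{decay}
\end{equation}

To control the rest of the solution we use $G_i=F_i^2+\Omega^2W_i\xi_{i-1}\xi_i$, a form of the Tur\'an determinant familiar from orthogonal polynomials \cite{dombrowski}. Equation (\ref{rec}) gives $G_i=F_iF_{i+1}+\Omega^2W_i\xi_i^2$ and $G_{i+1}=F_iF_{i+1}+\Omega^2W_{i+1}\xi_i^2$. From these follow two exact identities:
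\begin{align}
G_i-G_{i+1}&=\Omega^2(W_i-W_{i+1})\,\xi_i^2,\label{id1}\\
G_i&=\tfrac12\Omega^2(4W_i-\Omega^2)\,\xi_i^2+\tfrac12(F_{i+1}^2-F_i^2)+W_i(\xi_iF_{i+1}-\xi_{i-1}F_i).\label{id2}
\end{align}

Take any subsequence along which $\Omega$ converges and the measures with mass $h\xi_i^2$ at $s_i$, for $c\le i<r$, converge weakly. By Eq.~(\ref{decay}), the limit is a probability measure $\rho$ on $[0,\ell_1]$. Summing Eq.~(\ref{id1}) shows that the $G_i$ are uniformly bounded. As a step function of $s$ they converge almost everywhere to
\begin{equation}
G(s)=\Omega^2\int_{[s,\ell)}|W'|\,d\rho\ \ge0,
\label{G}
\end{equation}
and $G_c\to G(0)$. Where $4W_i-\Omega^2$ is bounded below by a positive constant, $G_i$ is a uniformly positive definite form in $(\xi_{i-1},\xi_i)$. Thus $\xi_i$ is bounded near $s=0$, and $\rho$ has no atom there.

Next, multiply Eq.~(\ref{id2}) by $h\chi(s_i)$, with $\chi$ smooth and compactly supported in $(0,\ell)$, and sum over $i$. After summation by parts the last two terms contribute $O(h)$, because $h\sum(\xi_i^2+F_i^2)$ is bounded. In the limit,
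\begin{equation}
G\,ds=\tfrac12\Omega^2(4W-\Omega^2)\,d\rho\qquad\text{on }(0,\ell).
\label{virial}
\end{equation}
Since $G\ge0$, the measure $\rho$ vanishes beyond $s_*$. On $(0,s_*)$, Eqs.~(\ref{G}) and (\ref{virial}) give $G'=2W'G/(4W-\Omega^2)$, so $G=C\sqrt{4W-\Omega^2}$ for some constant $C$. This tends to zero at $s_*$, and Eq.~(\ref{G}) then excludes an atom at $s_*$. The total mass of $\rho$ is therefore $CI(\Omega)/\Omega^2$, which must equal one. As the subsequence was arbitrary, we conclude that
\begin{equation}
\frac{h\sum_{i=c}^{r-1}\xi_i^2}{G_c}=\frac{I(\Omega)}{\Omega^2\sqrt{4-\Omega^2}}+o(1)
\label{mass}
\end{equation}
uniformly in the window. The left side does not depend on the normalization of $\xi$.

Equation (\ref{mass}) determines the eigenvalue spacing. Write $\Omega=2\sin(k/2)$ with $0<k<\pi$, and set $\zeta=\xi_c-e^{-\mathrm ik}\xi_{c-1}$, so that $|\zeta|^2=G_c$. Differentiating Eq.~(\ref{rec}) and summing gives the Green identity
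\[
\xi_{c-1}\partial_\Omega\xi_c-\xi_c\,\partial_\Omega\xi_{c-1}=2\Omega\sum_{i=c}^{r-1}\xi_i^2 .
\]
The dependence of $k$ on $\Omega$ adds only a bounded term to $\partial_\Omega\arg\zeta$. Since $\partial_\omega=h\,\partial_\Omega$ and $2\sin k=\Omega\sqrt{4-\Omega^2}$,
\begin{equation}
\partial_\omega\arg\zeta=-2\Omega\sin k\,\frac{h\sum\xi_i^2}{G_c}+O(h)=-I(\Omega)+o(1).
\label{phase}
\end{equation}

For a wall run the eigenvalue condition is $\xi_0=0$, that is, $\arg\zeta\in\pi\mathbb Z$. For an interior run, let $\tilde\xi$ solve the equations on the left half with $\tilde\xi_{l-1}=0$. By mirror symmetry, $\tilde\zeta=\tilde\xi_{c-1}-e^{-\mathrm ik}\tilde\xi_c$ also obeys Eq.~(\ref{phase}). The two solutions are proportional at sites $c-1$ and $c$ exactly when $\arg\zeta+\arg\tilde\zeta+k\in\pi\mathbb Z$. In both cases, consecutive eigenvalues in the window satisfy
\begin{equation}
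\omega_{j+1}-\omega_j=\frac{\pi}{\kappa I(\Omega_j)}+o(1).
\label{clock}
\end{equation}
Their number is $(\kappa/\pi h)[\int_\epsilon^{2-\epsilon}I\,d\Omega+o(1)]$. Since $\int_0^2I\,d\Omega=\pi\ell$ and $hM\to\kappa\ell$, the window contains all but a fraction $O(\epsilon)+o(1)$ of the $M$ eigenvalues of $L_B$.

Let $\psi$ be a unit eigenvector of $L_B$ with eigenvalue $\nu$ in the window, extended by zero to the whole chain. The vector $(L-\nu)\psi$ is supported on the one or two particles adjoining the block. Equation (\ref{decay}) and its mirror image give
\begin{equation}
\|(L-\nu)\psi\|\le2h^{-2}e^{-\delta/h}\to0 ,
\label{quasi}
\end{equation}
regardless of the shape of the mode outside the run.

We can now show that the phases $\theta_j=\theta(\omega_j^2)$ of $L_B$ become uniformly distributed. Equations (\ref{yos}) and (\ref{clock}) give
\[
\theta_{j+1}-\theta_j=d(\Omega_j)+o(1),\qquad d(\Omega)=\frac{\pi^2\sqrt{2(p-1)/p}}{\kappa I(\Omega)} .
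\]
Fix an integer $n\ne0$. Because $d$ is continuous and strictly monotone, $\sin[n\,d(\Omega)]$ has finitely many zeros in the window. Discard neighborhoods of these zeros containing at most $\epsilon M$ eigenvalues. On the remainder, $|\sin nd|\ge\sigma$ for some $\sigma>0$.

Divide the remaining eigenvalues into groups of $Q$ consecutive ones, with $Q$ fixed; only a bounded number are left over. Within a group $\Omega$ varies by $O(h)$. The sum of $e^{2\mathrm in\theta_j}$ over the group is therefore a geometric sum up to $o(1)$, and its modulus is at most $1/\sigma+o(1)$. Letting $M\to\infty$, then $Q\to\infty$, and finally $\epsilon\to0$, we find
\begin{equation}
\frac1M\sum_{j=1}^Me^{2\mathrm in\theta_j}\to0 .
\label{weyl}
\end{equation}
By Weyl's criterion, the phases of $L_B$ equidistribute modulo $\pi$. The sequence of runs was arbitrary, so this convergence is uniform over all modes and all $N$.

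In particular, a positive fraction of these phases lie in any given neighborhood of $\pi\mathbb Z$. For small $\epsilon$, some of them belong to the window. By Eq.~(\ref{quasi}), $L$ has an eigenvalue within $o(1)$ of each such eigenvalue of $L_B$. Since $\theta(\nu)$ is Lipschitz on $[0,\infty)$, Eq.~(\ref{Phi}) gives the following result.

\textit{For every $\varepsilon>0$ there is an $M_0$, depending only on $\varepsilon$ and $p$, such that every mode of every chain with a run of more than $M_0$ bonds satisfies}
\begin{equation}
2\ln\cot\frac{\pi}{2p}-\varepsilon<\lambda T\le2\ln\cot\frac{\pi}{2p}.
\label{top}
\end{equation}
For $p=4$ the limiting value is $2\ln(1+\sqrt2)$. Counting blocks shows that a mode which is not unstable must have at least $c_pN-2$ nodes, for a constant $c_p>0$.

The same estimates give the whole spectrum. Let $f(\nu)=e^{2\mathrm in\theta(\nu)}$ with $n\neq0$. We compute $\mathrm{tr}f(L)$ in the orthonormal basis formed by the eigenvectors of all the $L_B$ and the unit vectors at the remaining particles. Each diagonal element has modulus at most one. For a block eigenvector, the spectral theorem gives
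\[
|\langle\psi,f(L)\psi\rangle-f(\nu)|\le\mathrm{Lip}(f)\,\|(L-\nu)\psi\| .
\]
Given $\varepsilon>0$, Eqs.~(\ref{quasi}) and (\ref{weyl}) show that every block with $M$ above some $M_1(\varepsilon,n,p)$ contributes at most $\varepsilon M$ in modulus. Hence
\[
|\mathrm{tr}f(L)|\le\varepsilon N+(M_1+2)(J+2).
\]
A second use of Weyl's criterion gives the limit law.

\textit{For any sequence of modes with $N\to\infty$ and $J/N\to0$, the phases $\theta(\nu_j)$ of $L$ equidistribute modulo $\pi$. Thus, for every continuous function $\chi$,}
\begin{equation}
\frac1N\sum_{j=1}^N\chi(\lambda_jT)\to\frac1\pi\int_0^\pi\chi\big(\Phi(\theta)\big)\,d\theta ,
\label{law}
\end{equation}
\textit{and}
\begin{equation}
\frac{\#\{j:\lambda_j>0\}}N\to1-\frac2p,\qquad \frac1N\sum_{j=1}^N\lambda_jT\to-2\ln\sin\frac\pi p .
\label{moments}
\end{equation}
The first limit in Eq.~(\ref{moments}) is the fraction of phases with $|\cos\theta|>\sin(\pi/p)$. For the second, we use Jensen's formula in the form
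\[
\mathrm{arccosh}\max\{1,|z|\}=\frac1\pi\int_0^\pi\ln|2z+2\cos\varphi|\,d\varphi\qquad(z\text{ real}).
\]
With $B=1/\sin(\pi/p)>1$, it expresses the mean of $\Phi$ as twice the mean of $\ln|2B\cos\theta+2\cos\varphi|$ over both angles. Integrating first over $\theta$, the same formula gives $\ln B$ for every $\varphi$.

For the quartic chain, asymptotically half of the exponents $\lambda_j$ are positive, and the product of the unstable multipliers $e^{\lambda_jT}$ is $2^{N+o(N)}$.

\section{Relaxation of Perturbed Modes}
We now pass from Floquet exponents to lifetimes under the full dynamics, using the standard bootstrap from linear to nonlinear instability (cf.\ \cite{guo}). Let $X_0(t)$ be the phase space orbit of an unstable mode. The plane $\Pi=\{(aA,bA):a,b\in\mathbb R\}$ contains all motions with the same profile, at any energy and phase. Let $X(t)$ start at $X_0(0)+\epsilon v$ with $|v|=1$. We define the lifetime $\tau$ as the first time at which the distance from $X(t)$ to $\Pi$ reaches a small threshold $\delta$.

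Let $\mathcal S(t,t')$ be the linearized propagator. It splits into $2\times2$ Hill blocks, and those with exponent $\lambda$ are hyperbolic. Hence $\|\mathcal S(t,t')\|\le Ce^{\lambda(t-t')}$ for $t\ge t'$. Assume that $v$ has a nonzero component along a Floquet solution with exponent $\lambda$; this excludes only a proper linear subspace. The corresponding eigenvalue of $L$ is not $1$, so its Hill block is orthogonal to $\Pi$. Therefore $\mathrm{dist}(\mathcal S(t,0)v,\Pi)\ge c\,e^{\lambda t}$ for all $t\ge0$, with $0<c\le C$.

The nonlinear remainder in the equation for $Z=X-X_0$ is $O(|Z|^{1+\alpha})$ for $|Z|\le1$, where $\alpha=\min\{1,p-2\}$. As long as $|Z|\le2C\epsilon e^{\lambda t}\le1$, Duhamel's formula gives
\[
|Z(t)-\epsilon\mathcal S(t,0)v|\le C_1(\epsilon e^{\lambda t})^{1+\alpha}.
\]
Choose $\delta_1$ with $2C\delta_1\le1$ and $C_1\delta_1^\alpha\le c/2$. By continuity, the assumed bound on $Z$ persists while $\epsilon e^{\lambda t}\le\delta_1$. During this time,
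\[
\tfrac12c\,\epsilon e^{\lambda t}\le\mathrm{dist}(X(t),\Pi)\le2C\epsilon e^{\lambda t}.
\]
Consequently, \textit{for $\delta\le c\delta_1/2$ and $\epsilon<\delta/2C$, the lifetime is}
\begin{equation}
\tau=\frac1\lambda\ln\frac\delta\epsilon+O(1),
\label{life}
\end{equation}
\textit{where the error depends on the mode and on $v$, but not on $\epsilon$ or $\delta$.}

This proves a logarithmic law of the kind observed in \cite{fuller} for the quartic fundamental mode at every $N\ge3$, and for every mode with a long run. It also identifies the relaxation constant. For $p=4$, Eq.~(\ref{top}) shows that as the longest run grows,
\begin{equation}
\frac\lambda\mu\to\frac{\ln(1+\sqrt2)}{2K(-1)}\approx0.336 .
\label{const}
\end{equation}
Each reduction of the perturbation by a factor $e$ then adds about $0.567$ periods to the lifetime.

The limit in Eq.~(\ref{const}) is an upper bound for every quartic mode. For the 40 particle example of \cite{fuller}, where $\mu\approx0.320133$, it gives $\lambda<0.108$. The value fitted there, $0.073\pm0.011$, respects this bound. That fit uses a different, period-averaged measure of distance at finite perturbation strength, so we do not identify it with the Floquet exponent.

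\section{Conclusion}
The fundamental mode of the purely quartic chain is unstable for all $N\ge3$. For every power law with $p>2$, any mode with a long monotone stretch is unstable, with a growth rate per period that approaches $2\ln\cot(\pi/2p)$. For modes with $o(N)$ nodes, the limiting distribution of the growth rates per period depends on $p$ alone. The cause is lattice dispersion, which makes the eigenvalue spacing vary across the spectrum and spreads the eigenvalues over Yoshida's stable and unstable intervals. These instabilities give a logarithmic lifetime whose limiting coefficient has no fitted parameters.

Our argument supplies no rate of convergence in Eqs.~(\ref{top}) and (\ref{law}). It describes the departure from a mode, and does not address the later sigmoidal approach to quasi-equilibrium reported in \cite{fuller}.

\end{document}
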